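\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,bbm}
\usepackage[margin=1in]{geometry}

\renewcommand{\d}{\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\I}{\mathrm i}
\newcommand{\E}{\mathbf E}
\renewcommand{\P}{\mathbf P}
\renewcommand{\O}{\mathcal O}
\newcommand{\id}{\mathbbm 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\db}{\bar\partial}
\newcommand{\wt}{\widetilde}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
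\numberwithin{equation}{section}

\title{Tracy--Widom fluctuations of $q$-Hahn TASEP\\ for all parameters and in the whole rarefaction fan}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the $q$-Hahn TASEP with step initial condition.
We prove that particle positions have GUE Tracy--Widom fluctuations for all $q\in(0,1)$ and $0\le\nu<\mu<1$, at every interior point of the rarefaction fan.
This was known only for some values of the parameters and in a part of the fan.
The convergence persists when $q\to1$.
As a consequence, we obtain the Tracy--Widom limit for the random walk in Beta random environment for all parameters and all velocities between the drift and $1$.

\noindent{\bf MSC classes:} 60K35, 60B20, 60K37
\end{abstract}

\section{Introduction}

By a theorem of Johansson~\cite{Jo}, the current of the totally asymmetric simple exclusion process (TASEP) with step initial condition has GUE Tracy--Widom fluctuations.
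The same is expected throughout the Kardar--Parisi--Zhang (KPZ) universality class.
For the $q$-TASEP of Borodin and Corwin~\cite{BoC}, it was proved by Ferrari and Vet\H o~\cite{FV} in a part of the rarefaction fan and by Barraquand~\cite{Ba} in all of it.

The $q$-Hahn TASEP of Povolotsky~\cite{Po} is a discrete time generalization with three parameters $q,\mu,\nu$.
Starting from a Fredholm determinant formula of Corwin~\cite{Co}, Vet\H o~\cite{V15} proved its Tracy--Widom limit under the assumptions
\begin{equation}\label{old}
q\le\nu<\mu\le\frac12,\qquad\theta<\log_q\frac{2q}{1+q},
\end{equation}
where $\theta\in(0,\infty)$ parametrizes the rarefaction fan.
He conjectured that neither assumption is needed.
Note that \eqref{old} forces $q<1/2$ and $\theta<1$.
The case $\nu=0$, the geometric $q$-TASEP, was treated in~\cite{V22} for $q\le\mu\le1-q/(1-q)^2$ and with the same bound on $\theta$.
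The stationary model was studied in~\cite{IMS}.

A similar restriction appears for the random walk in Beta$(a,b-a)$ environment, which is a $q\to1$ limit of the model.
Barraquand and Corwin~\cite{BaC} proved its Tracy--Widom limit for the uniform environment and $\theta<1/2$, and they conjectured it in general.
After an extension by Korotkikh~\cite{Ko}, Oviedo, Panizo and Ram\'irez~\cite{OPR} reached all $0<a<b$ with $\theta<\min\{0.5,0.72a\}$.

We prove both conjectures, and we include the case $\nu=0$.
There are two obstacles.
The first is that the contour of the Fredholm determinant has to pass through $\theta$ and to close between two poles.
For large $\theta$ it then crosses its own integer translates, on which the kernel is singular.
We derive a formula which is valid for such contours.
In it, the series over the translates $W+1,W+2,\dots$ that defines the kernel is \emph{stopped} when it enters the domain enclosed by the contour.
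The formula lies between the Mellin--Barnes type and the Cauchy type formulas of~\cite{BoC,BCS}.
To weaken its singularities we smear the contour into the $\db$-derivative of a smooth cutoff.
Related devices appear in the $\db$ steepest descent method~\cite{MM} and in the kneading operators of~\cite{BKRS}.

The second obstacle is the steep descent property for general parameters.
Because of the stopping, we need it only on one arc of the contour.
We obtain it by writing the derivative of the exponent as a sum of rational functions whose arguments are controlled by plane geometry.
This decomposition comes from a stochastic domination.
A different domination argument was used for steep descent estimates in~\cite{V22}.
The scaling and the analysis near the critical point follow~\cite{FV,V15}, and the idea of comparing the exponent at $W$ and $W+k$ to bound the residues of the sine is used in~\cite{Ba}.

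Section~\ref{s:results} contains the model and the results.
In Section~\ref{s:finite} we state the stopped formula and reduce the results to the convergence of a determinant.
Section~\ref{s:analysis} splits the proof of this convergence into propositions.
Those about contours are proved in Section~\ref{s:steep} and the others in Section~\ref{s:prop}.

\section{Model and main results}\label{s:results}

Let $q\in(0,1)$ and $0\le\nu<\mu<1$, and write $(z;q)_n=\prod_{k=0}^{n-1}(1-zq^k)$ for $0\le n\le\infty$.
The $q$-Hahn TASEP with step initial condition is the Markov chain of positions $X_1(\tau)>X_2(\tau)>\dots$ in $\Z$ with $X_N(0)=-N$ and the following dynamics.
In each time step all particles move simultaneously and independently.
A particle with $n$ empty sites in front of it advances by $j\in\{0,\dots,n\}$ with probability
\[\mu^j\frac{(\nu/\mu;q)_j(\mu;q)_{n-j}}{(\nu;q)_n}\frac{(q;q)_n}{(q;q)_j(q;q)_{n-j}},\]
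where $n=\infty$ for the first particle.

We write $\mu=q^a$ and $\nu=q^b$, and we use the parameter space
\[\mathcal P=\{(q,a,b,\theta):0<q\le1,\ 0<a<b\le\infty,\ 0<\theta<\infty,\ (q,b)\ne(1,\infty)\}.\]
Let $\Gamma_q(Z)=(1-q)^{1-Z}(q;q)_\infty/(q^Z;q)_\infty$ for $q<1$, let $\Gamma_1=\Gamma$, and put $\Psi_q=\Gamma_q'/\Gamma_q$.
Expressions with $b=\infty$ are understood as limits, e.g.\ $\Psi_q(Z+\infty)=-\log(1-q)$.

\begin{definition}
For $(q,a,b,\theta)\in\mathcal P$, let $\phi=\Psi_q(\theta+a)-\Psi_q(\theta+b)$.
With primes denoting derivatives in $\theta$, let
\[\kappa=\frac{\Psi_q'(\theta)-\Psi_q'(\theta+b)}{\phi'},\qquad
I=\Psi_q(\theta)-\Psi_q(\theta+b)-\kappa\phi,\qquad
\chi=\frac{\kappa\phi''+\Psi_q''(\theta+b)-\Psi_q''(\theta)}2.\]
For $q<1$, let $f=-I/\log q$.
\end{definition}

The constants $\phi,\kappa,\chi,f$ are those of~\cite{V15}, and $\phi,\kappa,I,\chi$ are continuous on $\mathcal P$.
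Since $\Psi_q'$ is decreasing, $\phi'>0$ and $\kappa>1$.
Also $\chi>0$, see~\cite{V15,BaC} or Proposition~\ref{prop:line}.
Differentiation gives
\begin{equation}\label{derivs}
\frac{\partial\kappa}{\partial\theta}=-\frac{2\chi}{\phi'}<0,\qquad\frac{\d I}{\d\kappa}=-\phi,\qquad\frac{\d^2I}{\d\kappa^2}=\frac{(\phi')^2}{2\chi}.
\end{equation}
As $\theta$ runs through $(0,\infty)$, the ratio $\kappa$ of time and particle label runs through $(\frac{1-\nu}{\mu-\nu},\infty)$, which is the whole rarefaction fan.
For $q=1$ it runs through $(\frac b{b-a},\infty)$.
For $c\in\R$, let
\begin{equation}\label{scaling}
\tau(N,c)=\lfloor\kappa N+cN^{2/3}\rfloor,\qquad p(N,c)=(f-1)N+\frac{c\phi}{\log q}N^{2/3}-\frac{c^2(\phi')^2}{4\chi\log q}N^{1/3}.
\end{equation}
We denote the GUE Tracy--Widom distribution function~\cite{TW} by $F_{\rm GUE}$.

\begin{theorem}\label{thm:main}
For all $q\in(0,1)$, $0\le\nu<\mu<1$, $\theta>0$ and $c,x\in\R$,
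\[\lim_{N\to\infty}\P\left(\frac{X_N(\tau(N,c))-p(N,c)}{\chi^{1/3}(\log q)^{-1}N^{1/3}}<x\right)=F_{\rm GUE}(x).\]
\end{theorem}

\begin{remark}
In the arXiv version of~\cite{V15}, the two $c$-dependent terms of $p(N,c)$ are printed with the opposite signs.
The signs in \eqref{scaling} are dictated by \eqref{derivs}.
As in~\cite{V15}, the theorem concerns one value of $c$ at a time.
We do not address the joint convergence to the Airy$_2$ process.
\end{remark}

Theorem~\ref{thm:main} follows from the next result, in which all parameters may vary and $q$ may tend to $1$ at any speed.
A subscript $N$ marks objects built from $\mathbf p_N$.

\begin{theorem}\label{thm:uniform}
Let $N\to\infty$ through an infinite set of integers, and let $\mathbf p_N=(q_N,a_N,b_N,\theta_N)\in\mathcal P$ converge to $\mathbf p\in\mathcal P$.
Suppose that $q_N<1$ and that $\tau_N=\kappa_NN$ is an integer.
Then for the $q$-Hahn TASEP with parameters $q_N,q_N^{a_N},q_N^{b_N}$, the distribution function of
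\begin{equation}\label{xi}
\xi_N=\frac{(X_N(\tau_N)+N)\log q_N+I_NN}{(\chi_NN)^{1/3}}
\end{equation}
converges to $F_{\rm GUE}$.
\end{theorem}

To state the consequence for $q=1$, let $B_{j,\tau}$ be independent Beta$(a,b-a)$ random variables.
Given these, let $S_\tau$ be the nearest neighbour walk with $S_0=0$ which steps from $j$ to $j+1$ at time $\tau$ with probability $B_{j,\tau}$.
Let $P(\tau,y)$ be the conditional probability of $\{S_\tau\ge y\}$ given the environment.

\begin{theorem}\label{thm:beta}
Let $0<a<b<\infty$ and $\theta>0$, and evaluate $\kappa,I,\chi$ at $(1,a,b,\theta)$.
Then for all $x\in\R$,
\[\lim_{\tau\to\infty}\P\left(\frac{\log P(\tau,(1-2/\kappa)\tau)+I\tau/\kappa}{(\chi\tau/\kappa)^{1/3}}<x\right)=F_{\rm GUE}(x).\]
\end{theorem}

Here the velocity $1-2/\kappa$ takes every value strictly between the drift $2a/b-1$ and $1$.

\section{Finite time formula and proof of the main results}\label{s:finite}

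We use the notation
\[\eps=-\log q,\qquad[Z]=\frac{1-q^Z}\eps,\qquad\Omega=\{W:\Re W>-a,\ \eps|\Im W|<\pi\},\]
with $[Z]=Z$ for $q=1$.
For $q<1$ and integers $N\ge1$, $\tau\ge0$, let
\[G(W)=\frac{(q^W;q)_\infty^N(\nu q^W;q)_\infty^{\tau-N+1}}{(\mu q^W;q)_\infty^\tau},\qquad
R(W)=\frac{G(W+1)}{G(W)}=\frac{(1-\mu q^W)^\tau}{(1-q^W)^N(1-\nu q^W)^{\tau-N+1}}.\]
In $\Omega$, the function $G$ is holomorphic and vanishes only at non-positive integers, and the only pole of $R$ is $0$.
The following is the first part of Theorem 1.10 in~\cite{Co}, also quoted as Theorem 4.1 in~\cite{V15}.
We have substituted $w=q^W$, so that $\d w'/(q^Z-w')=\d W'/[Z-W']$.

\begin{theorem}[Corwin]\label{thm:corwin}
For $q\in(0,1)$, $0\le\nu<\mu<1$ and $\zeta\in\mathbb C\setminus[0,\infty)$, the expectation of $1/(\zeta q^{X_N(\tau)+N};q)_\infty$ equals the Fredholm determinant $\det(\id+K_\zeta)$ of
\[K_\zeta(W,W')=\frac1{2\pi\I}\int_{W+\frac12+\I\R}\frac{\pi(-\zeta)^{Z-W}}{\sin(\pi(W-Z))}\frac{G(Z)}{G(W)}\frac{\d Z}{[Z-W']}\]
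with respect to $\d W/(2\pi\I)$ on a small positively oriented circle around $0$.
\end{theorem}

A \emph{cutoff} is a function $\eta\in C_c^\infty(\Omega)$ with values in $[0,1]$ which equals $1$ near $0$.
It defines the complex measure
\[m(\d W)=-\pi^{-1}\db\eta(W)\,\d^2W,\]
where $\d^2W$ is the area measure.
For the indicator of a domain in place of $\eta$, this would be $\d W/(2\pi\I)$ on the boundary, by Stokes' theorem.
For $1\le k\le\infty$, let
\[\Pi_k(W)=\prod_{1\le j<k}(1-\eta(W+j)).\]
For $W,W'\in\supp m$, the \emph{stopped kernel} is
\begin{equation}\label{stopped}\begin{aligned}
K_\zeta^\eta(W,W')&=\sum_{1\le k<\vartheta-\Re W}\Pi_k(W)\frac{G(W+k)}{G(W)}\frac{\zeta^k}{[W+k-W']}\\
&\qquad+\frac{\Pi_\infty(W)}{2\pi\I}\int_{\vartheta+\I\R}\frac{\pi(-\zeta)^{Z-W}}{\sin(\pi(W-Z))}\frac{G(Z)}{G(W)}\frac{\d Z}{[Z-W']}.
\end{aligned}\end{equation}
Here $\vartheta$ is any real number such that $\supp\eta\subset\{\Re Z<\vartheta\}$ and $\vartheta-\Re W\notin\Z$.
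It may depend on $W$.
By the residue theorem the kernel does not depend on this choice, because $\Pi_k(W)=\Pi_\infty(W)$ once $W+k$ is to the right of $\supp\eta$.
Wherever a ratio of $G$'s in \eqref{stopped} has a pole at a negative integer, the factor $\Pi$ in front of it vanishes in a neighbourhood, and the term is understood to be $0$ there.

The stopped kernel may be singular at $W'=W+k$, so its determinant needs a definition.
For kernels on $\supp m$, let
\begin{gather*}
\mathsf k(W,W')=\frac1{\dist(W'-W,\{1,2,\dots\})},\qquad\|K\|_*=\sup\frac{|K|}{\mathsf k},\\
t(K_1,\dots,K_r)=\int\prod_{i=1}^rK_i(W_i,W_{i+1})\,m(\d W_i)\quad\text{with }W_{r+1}=W_1,
\end{gather*}
and let $t_r(K)=t(K,\dots,K)$ with $r$ arguments.
A kernel acts on $L^2(|m|)$ by integration against $m$, and $\|\cdot\|_r$ is the Schatten norm.

\begin{lemma}\label{lem:norms}
Let $\Sigma\supset\supp m$ be compact and let $\Lambda=\sup|\db\eta|$.
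There is a constant $C$ which depends only on $\Sigma$ such that
\[|t(K_1,\dots,K_r)|\le r(C\Lambda)^r\prod_{i=1}^r\|K_i\|_*,\qquad\|K\|_4\le C\Lambda\|K\|_*,\]
and the integrals converge absolutely.
If $\|K\|_*<\infty$ and $r\ge4$, then $t_r(K)$ is the trace of $K^r$.
\end{lemma}

\begin{proof}
In every cycle there is an $i$ with $\Re(W_{i+1}-W_i)\le0$, and then $\mathsf k(W_i,W_{i+1})\le1$.
The other factors can be integrated one after the other, since the integral of $\mathsf k$ over $\Sigma$ in either variable is bounded.
This gives the first bound.
The kernel of $K^*K$ is at most $C\Lambda\|K\|_*^2(1+|\log\dist(W-W',\Z)|)$ in modulus.
This is square integrable, and $\|K\|_4^2=\|K^*K\|_2$ gives the second bound.
For $r\ge4$, the operator $K^r$ is the product of the Hilbert--Schmidt operators $K^2$ and $K^{r-2}$, which gives the last claim.
\end{proof}

We use the regularized determinant $\det_4$, see~\cite[Chapter 9]{Si}.
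It is holomorphic on the space of operators with $\|K\|_4<\infty$.
For small $\|K\|_4$ it equals $\exp\sum_{r\ge4}(-1)^{r-1}\operatorname{tr}(K^r)/r$, and in general
\begin{equation}\label{lipschitz}
|{\det}_4(\id+K)-{\det}_4(\id+K')|\le\|K-K'\|_4\,e^{C(1+\|K\|_4+\|K'\|_4)^4}.
\end{equation}
For $\|K\|_*<\infty$, define
\begin{equation}\label{Det}
\Det(\id+K)={\det}_4(\id+K)\exp\left(t_1(K)-\tfrac12t_2(K)+\tfrac13t_3(K)\right).
\end{equation}
For small $\|K\|_*$, this equals $\exp\sum_{r\ge1}(-1)^{r-1}t_r(K)/r$.
For a bounded kernel, it is the usual Fredholm series with respect to $m$.
Indeed, if $K$ is replaced by $\lambda K$, both are entire in $\lambda$ and they agree near $\lambda=0$.

\begin{proposition}\label{prop:formula}
In the setting of Theorem~\ref{thm:corwin}, for every cutoff $\eta$,
\begin{equation}\label{formula}
\E\left(\frac1{(\zeta q^{X_N(\tau)+N};q)_\infty}\right)=\Det(\id+K_\zeta^\eta).
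\end{equation}
\end{proposition}

This is proved in Section~\ref{s:prop}.
In the setting of Theorem~\ref{thm:uniform}, fix $x\in\R$ and choose
\begin{equation}\label{zeta}
s=(\chi_NN)^{1/3},\qquad\zeta=-(1-q_N)e^{I_NN-xs}.
\end{equation}

\begin{theorem}\label{thm:conv}
With the parameters $\mathbf p_N$, $\tau=\tau_N$ and \eqref{zeta}, the right-hand side of \eqref{formula} converges to $F_{\rm GUE}(x)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
We have $\zeta q_N^{X_N(\tau_N)+N}=-(1-q_N)e^{s(\xi_N-x)}$.
For all $q\in(0,1)$ and $y\ge0$,
\[e^{-y}\le\frac1{(-(1-q)y;q)_\infty}\le\frac1{1+y}.\]
Hence for each $h>0$, the left-hand side of \eqref{formula} lies between $\P(\xi_N\le x-h)-o(1)$ and $\P(\xi_N<x+h)+o(1)$.
The claim follows from Theorem~\ref{thm:conv} and the continuity of $F_{\rm GUE}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Keep $q,a,b$ fixed.
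By \eqref{derivs}, for large $N$ there are $\theta_N\to\theta$ with $\kappa_NN=\tau(N,c)$, and
\[I_NN=IN-c\phi N^{2/3}+\frac{c^2(\phi')^2}{4\chi}N^{1/3}+\O(1)=-(p(N,c)+N)\log q+\O(1).\]
Since $\chi_N\to\chi$, Theorem~\ref{thm:uniform} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:beta}]
We use the following result from~\cite[Sections 1.2 and 2]{BaC}.
For fixed $a,b$ and $N\le\tau+1$, the variable $q^{X_N(\tau)+N}$ converges in law as $q\to1$ to the partition function of the Beta polymer, which has the law of $P(\tau,\tau-2N+2)$.

Let $N=\lfloor\tau/\kappa\rfloor+1$, so that $P(\tau,\tau-2N+2)=P(\tau,(1-2/\kappa)\tau)>0$.
For large $\tau$ and $q$ close to $1$, let $\theta_{\tau,q}$ be the solution of $\kappa(q,a,b,\theta_{\tau,q})=\tau/N$.
By \eqref{derivs}, $\theta_{\tau,q}\to\theta_{\tau,1}$ as $q\to1$, and $\theta_{\tau,1}=\theta+\O(1/\tau)$.
For fixed $\tau$ and $q\to1$, the variable \eqref{xi} with parameters $(q,a,b,\theta_{\tau,q})$ therefore converges in law to a variable of the form
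\[\Xi_\tau=\frac{\log P(\tau,(1-2/\kappa)\tau)+I\tau/\kappa+\O(1)}{(\chi\tau/\kappa+\O(1))^{1/3}}\]
with deterministic error terms.
Choose $q=q_\tau<1$ so that $1-q$, $|\theta_{\tau,q}-\theta_{\tau,1}|$ and the L\'evy distance of the two laws are all less than $1/\tau$.
Every sequence $\tau\to\infty$ has a subsequence on which $N$ is strictly increasing.
Along it, the law of $\Xi_\tau$ converges to $F_{\rm GUE}$ by Theorem~\ref{thm:uniform}.
\end{proof}

\section{Asymptotic analysis}\label{s:analysis}

Here we deduce Theorem~\ref{thm:conv} from four propositions whose proofs are postponed.
For $\mathbf p\in\mathcal P$, define $F$ by
\begin{equation}\label{defF}
F(\theta)=0,\qquad F'(Z)=I-\Psi_q(Z)+\kappa\Psi_q(Z+a)-(\kappa-1)\Psi_q(Z+b).
\end{equation}
The function $e^F$ is holomorphic for $\Re Z>-a$ and jointly continuous in $Z$ and $\mathbf p$.
Let $u=\Re F$, which is harmonic there except at the non-positive integers, where it equals $-\infty$.
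Let
\[\ell(W)=u(W)-u(W+1)=\log\left|\frac{[W]}{[W+a]}\right|+(\kappa-1)\log\left|\frac{[W+b]}{[W+a]}\right|-I,\]
where the last expression defines $\ell$ on all of $\Omega\setminus\{0\}$.
By the choice of $I,\kappa,\chi$,
\begin{equation}\label{taylor}
F(Z)=\tfrac\chi3(Z-\theta)^3+\O(|Z-\theta|^4),
\end{equation}
locally uniformly in $\mathbf p$.

\begin{proposition}\label{prop:line}
For every $\mathbf p\in\mathcal P$, we have $\chi>0$ and $u(\theta+\I y)\le0$ for all $y\in\R$.
\end{proposition}

\begin{proposition}\label{prop:domain}
For every $\mathbf p\in\mathcal P$, there are $\delta>0$ and a bounded Jordan domain $\Delta\ni0$ with piecewise smooth boundary with the following properties.
Its closure lies in $\Omega\cap\{\Re W\le\theta\}$.
In the disc $|W-\theta|<\delta$, its boundary consists of the two radii $\arg(W-\theta)=\pm2\pi/3$.
Every $W\in\partial\Delta\setminus\{\theta\}$ satisfies at least one of the conditions
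\begin{itemize}
\item[\rm(A)] $W+1\in\Delta$ and $\ell(W)>0$;
\item[\rm(B)] $u(W)>0$, and $u(W+k)<u(W)$ for all integers $1\le k\le\theta-\Re W$.
\end{itemize}
\end{proposition}

Let $\Delta$ be the domain that belongs to the limit $\mathbf p$ of $\mathbf p_N$.
Fix a smooth probability density $\varrho$ supported in the unit disc, and let
\[\Delta_N=\Delta-\theta+\theta_N-\frac2s,\qquad\eta_N(W)=\int\id_{\Delta_N}\left(W-\frac ys\right)\varrho(y)\,\d^2y.\]
For large $N$, this is a cutoff for the parameters $\mathbf p_N$.
It is supported in $\{\Re W\le\theta_N-1/s\}$ and in a fixed compact set $\Sigma\subset\Omega$, and $|\db\eta_N|\le Cs$.
Its measure is an average of contour integrals:
\begin{equation}\label{average}
\int h\,\d m_N=\int\varrho(y)\oint_{\partial\Delta_N+y/s}h(W)\frac{\d W}{2\pi\I}\,\d^2y.
\end{equation}
For $\delta_1>0$, we split the stopped kernel as
\[K_\zeta^{\eta_N}=K_N^{\rm near}+K_N^{\rm far},\qquad K_N^{\rm near}(W,W')=\id(|W-\theta_N|<\delta_1)K_\zeta^{\eta_N}(W,W').\]

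\begin{proposition}\label{prop:far}
For every $\delta_1>0$, there is a $c_0>0$ such that $\|K_N^{\rm far}\|_*=\O(e^{-c_0N})$.
\end{proposition}

\begin{proposition}\label{prop:near}
If $\delta_1$ is small enough, then $\Det(\id+K_N^{\rm near})\to F_{\rm GUE}(x)$.
Moreover, $\|K_N^{\rm near}\|_*=\O(s)$, $\|K_N^{\rm near}\|_2=\O(s^{1/2})$ and $t_r(K_N^{\rm near})=\O(1)$ for each $r$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
By Proposition~\ref{prop:formula} we may use the cutoff $\eta_N$.
By Lemma~\ref{lem:norms} and the last two propositions, $\|K_N^{\rm far}\|_4$ and the differences $t_r(K_\zeta^{\eta_N})-t_r(K_N^{\rm near})$ for $r\le3$ are $\O(e^{-c_0N/2})$.
Further, $\|K_N^{\rm near}\|_4^4\le\|K_N^{\rm near}\|_2^4=\O(N^{2/3})$.
By \eqref{lipschitz}, the regularized determinants of $K_\zeta^{\eta_N}$ and $K_N^{\rm near}$ differ by $\O(e^{-c_0N/2+CN^{2/3}})$.
Both factors in \eqref{Det} stay bounded for $K_N^{\rm near}$.
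Hence $\Det(\id+K_\zeta^{\eta_N})-\Det(\id+K_N^{\rm near})\to0$.
\end{proof}

\section{Steep descent contours}\label{s:steep}

In this section $\mathbf p\in\mathcal P$ is fixed, and the letters $x,y$ are free variables.
We work in the coordinate
\[v=v(Z)=-[Z],\qquad1+\eps v=q^Z,\qquad\d v=-(1+\eps v)\,\d Z.\]
It maps the strip $\eps|\Im Z|<\pi$ conformally onto $\mathbb C\setminus(-\infty,o]$, where $o=-1/\eps\in[-\infty,0)$.
The lower half of the strip goes to the upper half-plane $\mathbb H$.
Horizontal lines, oriented to the left, go to half-lines issued from $o$, which we call \emph{rays}.
For $q=1$ the rays are horizontal lines oriented to the right.
The ray through $v$ has direction $\arg(1+\eps v)$.
The shift $Z\mapsto Z+1$ becomes $\sigma(v)=qv-[1]$, which moves each point backwards along its ray.
Put
\[\alpha=v(\theta)\in(o,0),\qquad p_x=v(-x)\quad(0\le x\le\infty),\qquad l_p(v)=\frac{p-v}{p-\alpha}\quad(0\le p\le\infty).\]
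Thus $p_x$ increases from $p_0=0$ to $p_\infty=\infty$, and $l_\infty=1$.
The derivatives of $u$ and $\ell$ are described by
\[g(v)=-F'(Z),\qquad L(v)=g(v)-g(\sigma(v)).\]
By \eqref{taylor}, $g(\alpha)=g'(\alpha)=0$.
We also record the identity
\begin{equation}\label{modulus}
\frac{|[x+\I y]|^2}{[x]^2}=1+\frac{\sin^2(\eps y/2)}{\sinh^2(\eps x/2)}\le1+\frac{y^2}{x^2}\qquad(x>0,\ y\in\R),
\end{equation}
where for $q=1$ the two outer expressions are equal.

\begin{definition}
A rational function is \emph{admissible} if it has the form
\[r(v)=C\frac{(1+\eps v)(\lambda-v)}{l_{P_1}(v)l_{P_2}(v)l_{P_3}(v)}\]
with $C>0$, $\alpha<\lambda<P_1<P_2<P_3\le\infty$, $P_1\ge0$, $P_2\ge p_a$, and with $P_3<\infty$ if $q=1$.
It is a \emph{block} if in addition $r'(\alpha)=0$.
\end{definition}

\begin{lemma}\label{lem:factor}
Let $r$ be admissible and $x\in(o,\alpha]$.
There are $C'>0$, $x'\in(o,\lambda)$ and $P_4\in[P_3,\infty]$ such that
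\begin{equation}\label{factor}
r(v)-r(x)=C'(v-x)(x'-v)\frac{l_{P_4}(v)}{l_{P_1}(v)l_{P_2}(v)l_{P_3}(v)}.
\end{equation}
If $x=\alpha$, then $x'-\alpha=r'(\alpha)/C'$.
If $r$ is a block and $x<\alpha$, then $x'>\alpha$.
\end{lemma}

\begin{proof}
We have $r(x)>0$.
The polynomial $Q=C(1+\eps v)(\lambda-v)-r(x)l_{P_1}l_{P_2}l_{P_3}$ is negative at $\lambda$ and at $o$ (near $-\infty$ if $q=1$).
It vanishes at $x$, so it has a second zero $x'\in(o,\lambda)$, counted with multiplicity.
If $P_3=\infty$, then $Q$ is quadratic and we take $P_4=\infty$.
Otherwise $Q$ is a cubic with positive leading coefficient and $Q(P_3)<0$, so its third zero $P_4$ exceeds $P_3$.
Setting $v=\lambda$ shows that $C'>0$.
The claim for $x=\alpha$ follows by differentiation.
For a block it gives $x'=\alpha$, and hence $r<r(\alpha)$ on $(o,\alpha)$.
The last claim then follows from \eqref{factor} at $v=\alpha$.
\end{proof}

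\begin{lemma}\label{lem:blocks}
\begin{enumerate}
\item There is a non-empty countable family of blocks $r_i$ such that $g(v)=\sum_i(r_i(v)-r_i(\alpha))$ for $v\in\mathbb H\cup(o,0)$, with absolute convergence.
\item If $\Re Z=\theta$ and $v(Z)\in\mathbb H$, then $\Im g(v(Z))\ge0$.
\item The function $L$ is admissible with $(P_1,P_2,P_3)=(0,p_a,p_b)$, and $L'(\alpha)\le0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $e_{x,y}(v)=(1+\eps v)/(l_{p_x}(v)l_{p_y}(v))$ and $E_{x,y}=e_{x,y}/e_{x,y}'(\alpha)$.
The normalization
\[e_{x,y}'(\alpha)=\eps+q^\theta\left(\frac1{p_x-\alpha}+\frac1{p_y-\alpha}\right)\]
is strictly decreasing in $x$ and in $y$.
For $x<y$, the series of the $q$-digamma function gives
\[\Psi_q(Z+y)-\Psi_q(Z+x)=\sum_{k\ge0}d_{x+k,y+k}(v),\quad
d_{x,y}(v)=\frac{q^{Z+x}}{[Z+x]}-\frac{q^{Z+y}}{[Z+y]}=\frac{1+\eps v}{p_x-v}-\frac{1+\eps v}{p_y-v}.\]
The function $d_{x,y}$ is the multiple of $E_{x,y}$ with coefficient $d_{x,y}'(\alpha)=q^{-\theta}\int_x^y\Upsilon(\theta+h)\,\d h$.
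Here $\Upsilon(h)=(q^h/[h])''$, which equals $\eps^3\sum_{n\ge1}n^2q^{nh}$ for $q<1$ and $2/h^3$ for $q=1$.
By \eqref{defF},
\begin{equation}\label{gseries}
g+I=\sum_{k\ge0}(\wt w_kE_{a+k,b+k}-w_kE_{k,a+k}),
\end{equation}
where
\[w_k=q^{-\theta}\int_0^a\Upsilon(\theta+k+h)\,\d h,\qquad\wt w_k=(\kappa-1)q^{-\theta}\int_a^b\Upsilon(\theta+k+h)\,\d h.\]
Since $g'(\alpha)=0$, both sequences have the same sum $M$.

The function $\Upsilon$ is log-convex.
So $\Upsilon(\theta+k+h)/\Upsilon(\theta+k+a)$ is non-increasing in $k$ for $h<a$ and non-decreasing in $k$ for $h>a$.
Hence $\wt w_k/w_k$ is non-decreasing, and the distribution $\wt w/M$ stochastically dominates $w/M$.
In particular $\wt w_0\le w_0$, and there are weights $w_{j,k}\ge0$, supported on $j\le k$, with $\sum_kw_{j,k}=w_j$ and $\sum_jw_{j,k}=\wt w_k$.
Using $E_{x,y}=E_{y,x}$, we get
\begin{equation}\label{coupling}
g+I=\sum_{j\le k}w_{j,k}(E_{a+j,b+k}-E_{a+j,j})+\sum_{j<k}w_{j,k}(E_{b+k,a+k}-E_{b+k,a+j}).
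\end{equation}
For fixed $v$, the modulus $|l_p(v)|$ is bounded above and below uniformly in $p$.
Thus the inserted term $E_{a+j,b+k}(v)$ is $\O(|E_{a+k,b+k}(v)|)$, and the series converge absolutely.

Each bracket in \eqref{coupling} has the form
\[E_{x,y'}-E_{x,y}=\frac{(1+\eps v)Q(v)}{l_{p_x}l_{p_y}l_{p_{y'}}},\qquad y<y',\]
where $x,y,y'$ are distinct, at least two of them are $\ge a$, and $Q$ is affine.
At $\alpha$ the bracket is positive and its derivative vanishes.
Taking the logarithmic derivative there shows that $Q=C(\lambda-v)$ with $C>0$ and
\[\frac1{\lambda-\alpha}=\frac\eps{1+\eps\alpha}+\frac1{p_x-\alpha}+\frac1{p_y-\alpha}+\frac1{p_{y'}-\alpha}.\]
So $\lambda$ lies strictly between $\alpha$ and the smallest pole, and the bracket is a block.
Subtracting \eqref{coupling} at $v=\alpha$ proves part 1.

For real $p,p'$ one has
\[\Im\frac{1+\eps v}{(p-v)(p'-v)}=\frac{p+p'+\eps pp'-2\Re v-\eps|v|^2}{|p-v|^2|p'-v|^2}\,\Im v.\]
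The numerator of the fraction on the right is constant on $\Re Z=\theta$.
Letting $v\to\alpha$ identifies the constant and gives $\Im E_{x,y}(v)=\Im v/|l_{p_x}(v)l_{p_y}(v)|^2$ on this line, by continuity also for $y=\infty$.
By \eqref{modulus}, $|l_{p_x}(v)|=|[Z+x]|/[\theta+x]$ is non-increasing in $x$.
So every bracket in \eqref{coupling} has non-negative imaginary part, which proves part 2.

Finally, $L$ is the $k=0$ term of \eqref{gseries}.
Thus $L'(\alpha)=\wt w_0-w_0\le0$, and $L=(1+\eps v)Q/(l_0l_{p_a}l_{p_b})$ with $Q$ affine and $Q(0)<0$.
By part 1 and Lemma~\ref{lem:factor}, $g<0$ on $(o,\alpha)$.
Hence $L(\alpha)=-g(\sigma(\alpha))>0$, and $Q$ changes sign in $(\alpha,0)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:line}]
By \eqref{factor} with $x=x'=\alpha$, each function $(r_i(v)-r_i(\alpha))/(v-\alpha)^2$ is continuous and negative on $(o,0)$.
Keeping one term of the series shows that $g''(\alpha)<0$.
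Since $g=-\chi(Z-\theta)^2+\O(|Z-\theta|^3)$, this means that $\chi>0$.
For $0<y<\pi/\eps$, Lemma~\ref{lem:blocks} gives $\frac\d{\d y}u(\theta-\I y)=-\Im g\le0$.
The function $y\mapsto u(\theta+\I y)$ is even, and for $q<1$ it has period $2\pi/\eps$.
\end{proof}

Our contour is the boundary of the Apollonius disc
\[D=\left\{v:\frac{|v|}{|p_a-v|}<\frac{|\alpha|}{p_a-\alpha}\right\}.\]
Its real diameter is $(\alpha,\beta)$ for some $\beta\in(0,p_a)$.
Let $\D$ be the preimage of $D$ in the strip.
For $z\in\mathbb H$ and $p\in\R$, put
\[A_z(p)=-\arg(p-z)\in(0,\pi),\qquad A_z(\infty)=0.\]
This angle is strictly decreasing in $p$.
For $p>o$, it increases as $z$ moves forward along its ray.
For an interval $J$, the notation $\arg\xi\in J$ will mean that $\xi\ne0$ and that some argument of $\xi$ lies in $J$.

\begin{lemma}\label{lem:angles}
Let $z\in\mathbb H\setminus D$.
Then $A_z(0)+A_z(p_a)\le2A_z(\beta)$, with equality on $\partial D$.
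If $A_z(\beta)\le\pi/3$, then
\begin{equation}\label{arg1}
\arg g(z)\in\pi-2A_z(\alpha)+(0,3A_z(\beta)).
\end{equation}
If $x\in(o,\alpha)$ and $A_z(\alpha)+2A_z(\beta)\le\pi$, then
\begin{equation}\label{arg2}
\arg(g(z)-g(x))\in\arg(z-x)+(-A_z(\alpha),2A_z(\beta)).
\end{equation}
\end{lemma}

\begin{proof}
In the triangle $0,z,p_a$, the bisector of the angle at $z$ meets the real axis at the point $p$ with $p/(p_a-p)=|z|/|p_a-z|$.
Thus $p\ge\beta$, with equality on $\partial D$.
Since $A_z(0)+A_z(p_a)=2A_z(p)$, the first claim follows.

The fraction in \eqref{factor} at $z$ has argument $\psi=A_z(P_1)+A_z(P_2)+A_z(P_3)-A_z(P_4)$.
By the first claim and the conditions on the poles,
\[0<\psi<3A_z(\beta),\qquad\psi<A_z(P_1)+2A_z(\beta).\]
For a block $r$, the argument of $r(z)-r(\alpha)$ is $\pi-2A_z(\alpha)+\psi$.
That of $r(z)-r(x)$ is $\arg(z-x)-A_z(x')+\psi$ with $\alpha<x'<P_1$.
So for every block these arguments lie in the intervals of \eqref{arg1} and \eqref{arg2}, respectively.
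An open sector of angle at most $\pi$ is closed under convergent sums, and Lemma~\ref{lem:blocks} completes the proof.
\end{proof}

We parametrize the upper half of $\partial D$, from $\alpha$ to $\beta$, by $\varphi=A_v(\beta)\in(0,\pi/2)$.
With the centre $v_0$ and the radius $\rho$ of $D$,
\[v=v_0-\rho e^{-2\I\varphi},\qquad A_v(\alpha)=\tfrac\pi2+\varphi,\qquad\arg(v-\alpha)=\tfrac\pi2-\varphi.\]
Let $t=\arg(1+\eps v)\in[0,\pi/2-\varphi)$ be the direction of the ray through $v$, and let $\gamma=2\varphi+t\in(0,\pi)$.
If $W\in\partial\D$ corresponds to $v$, then $\d W/\d\varphi$ is a positive multiple of $-\I e^{-\I\gamma}$.
So $\Re W$ is strictly decreasing in $\varphi$, and the closure of $\D$ lies in $\Omega\cap\{\Re W\le\theta\}$.
Further, $\d u(W)/\d\varphi$ is a positive multiple of $|g(v)|\sin(\gamma-\arg g(v))$, which gives
\begin{equation}\label{window}
\arg g(v)\in(\gamma-\pi,\gamma)\ \Longrightarrow\ \frac{\d u(W)}{\d\varphi}>0.
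\end{equation}
The same holds with $L$ and $\ell$ in place of $g$ and $u$.

The ray through $v$ meets $\partial D$ at $v$ and at $v+2\rho e^{\I t}\cos\gamma$.
Accordingly, we call $v$ (and $W$) an \emph{entry point} if $\gamma\le\pi/2$ and an \emph{exit point} otherwise.
The entry points form the arc from $\alpha$ to the point where a ray touches $\partial D$.
If $v$ is an exit point, the entry point on its ray has the parameters
\begin{equation}\label{entry}
\gamma'=\pi-\gamma,\qquad\varphi'=(\gamma'-t)/2<\varphi.
\end{equation}

\begin{lemma}\label{lem:monotone}
For all $\varphi\in(0,\pi/2)$, we have $\d\ell(W)/\d\varphi>0$.
If $W+1\notin\D$, then also $\d u(W)/\d\varphi>0$.
\end{lemma}

\begin{proof}
By part 3 of Lemma~\ref{lem:blocks} and the equality $A_v(0)+A_v(p_a)=2\varphi$, the argument of $L(v)$ is $\gamma-(A_v(\lambda)-A_v(p_b))$.
This lies in $(\gamma-\pi,\gamma)$, which proves the first claim.

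For the second claim we verify the condition in \eqref{window}.
By \eqref{arg1},
\begin{equation}\label{direct}
\arg g(v)\in(-2\varphi,\varphi)\qquad\text{if }\varphi\le\pi/3.
\end{equation}
This suffices at entry points, where $2\varphi\le\gamma\le\pi-\gamma$.

Let $v$ be an exit point with $z=\sigma(v)\notin D$.
Then $z$ lies on the ray of $v$, at or before the entry point.
Write $A=A_z(\alpha)$ and $x=\sigma(\alpha)$.
By \eqref{entry} and $z-x=q(v-\alpha)$,
\[A_z(\beta)\le\varphi'\le\frac{\gamma'}2<\frac\pi4,\qquad A\le\frac\pi2+\varphi',\qquad\arg(z-x)=\frac\pi2-\varphi=\frac{\gamma'+t}2.\]
Since $L(\alpha)+g(x)=g(\alpha)=0$, we can write
\[g(v)=g_0+g_1,\qquad g_0=L(v)-L(\alpha),\qquad g_1=g(z)-g(x)=g(z)+L(\alpha).\]
We claim that
\begin{equation}\label{twoargs}
\arg g_0\in(-\gamma'/2,\varphi),\qquad\arg g_1\in(-\gamma',3\gamma'/2).
\end{equation}

By \eqref{factor}, the argument of $g_0$ is
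\[\tfrac\pi2+\varphi-A_v(x')+A_v(p_b)-A_v(P_4).\]
Here $x'\in(o,\alpha]$ because $L'(\alpha)\le0$, so $\pi/2+\varphi\le A_v(x')<\pi-t$.
Also $0\le A_v(p_b)-A_v(P_4)<\varphi$.
The argument is therefore less than $\varphi$ and greater than $\varphi+t-\pi/2=(t-\gamma')/2$.

For $g_1$, suppose first that $A\ge\pi/2$.
Then \eqref{arg1} gives $\arg g(z)\in(-2\varphi',3\varphi')$, and adding the positive number $L(\alpha)$ preserves this.
Suppose next that $A<\pi/2$.
Then \eqref{arg2} applies and gives $\arg g_1\in(-A,3\gamma'/2)$, which is enough if $A\le\gamma'$.
If $\gamma'<A<\pi/2$, then \eqref{arg1} shows that $\Im g_1=\Im g(z)>0$, so the argument lies in $(0,3\gamma'/2)$.
This proves \eqref{twoargs}.

The two arguments in \eqref{twoargs} differ by less than $\max\{2\gamma',\varphi+\gamma'\}<\pi$.
Hence the sum $g(v)$ is non-zero, and its principal argument lies between them, that is, in $(\gamma-\pi,\max\{\varphi,3\gamma'/2\})$.
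It remains to see that it is less than $\gamma$.
If $\varphi\le\pi/3$, this follows from \eqref{direct}.
If $\varphi>\pi/3$, then $\gamma'<\pi/3$, and so $\max\{\varphi,3\gamma'/2\}<\pi/2<\gamma$.
\end{proof}

\begin{lemma}\label{lem:circle}
Let $W\in\partial\D\setminus\{\theta\}$.
If $W+1\notin\D$, then $W$ satisfies {\rm(B)}.
If $W+1\in\D$, then $\ell(W)>0$.
\end{lemma}

\begin{proof}
By symmetry we may assume that $\Im W\le0$, so that $W$ has a parameter $\varphi\in(0,\pi/2]$.
On $\partial D$, the quantity $|\sigma(v)-v_0|^2$ is an affine function of $\Re v$, and it exceeds $\rho^2$ at $v=\alpha$.
So the points with $W+1\notin\D$ form an arc starting from $\theta$.
This arc contains all entry points.
By Lemma~\ref{lem:monotone}, $u$ increases strictly along it from $u(\theta)=0$.

Let $W_1$ be an entry point.
Consider the closed curvilinear triangle bounded by the arc of $\partial\D$ from $\theta$ to $W_1$, the horizontal segment from $W_1$ to $\theta+\I\Im W_1$, and the vertical segment from there to $\theta$.
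We show that $u$ attains its maximum on this triangle only at $W_1$.
Since $u$ is harmonic and non-constant, every maximum point is on the boundary.
On the arc and on the vertical side, $u<u(W_1)$ except at $W_1$, by the previous paragraph and Proposition~\ref{prop:line}.
Suppose that an inner point $Z$ of the horizontal side is a maximum point, and let $z=v(Z)$.
The triangle lies above this side, so $\Re g(z)=0$ and $\Im g(z)\le0$.
But $z$ precedes an entry point on its ray, so $A_z(\beta)\le\pi/4$ and $A_z(\beta)<A_z(\alpha)\le3\pi/4$.
Then \eqref{arg1} gives $\arg g(z)\in(-\pi/2,5\pi/4)$, a contradiction.

Now let $W+1\notin\D$ and $1\le k\le\theta-\Re W$.
If $W$ is real, then necessarily $W+k=\theta$, and $u(W+k)=0<u(W)$.
Otherwise let $W_1$ be the entry point on the horizontal line through $W$.
Then $W+k$ lies on the horizontal side of the triangle, and $u(W+k)\le u(W_1)\le u(W)$.
The first inequality is strict if $W=W_1$, and the second one is strict otherwise.
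This proves (B).

Finally, let $W+1\in\D$.
Then $\Re W<\theta-1$, so the arc from $\theta$ to $W$ contains a point $W_*$ with $\Re W_*=\theta-1$.
As $W_*+1\notin\D$, condition (B) with $k=1$ gives $\ell(W_*)>0$.
By Lemma~\ref{lem:monotone}, $\ell(W)>\ell(W_*)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:domain}]
For small $\delta\in(0,1)$, let
\[\Delta=\D\setminus\{\theta+he^{\I\omega}:0\le h\le\delta,\ |\omega|\le2\pi/3\}.\]
The smooth curve $\partial\D$ has a vertical tangent at $\theta$.
Hence $\partial\Delta$ consists of the two radii, two circular arcs $\theta+\delta e^{\pm\I\omega}$ with $\omega_\delta\le\omega\le2\pi/3$, and the part of $\partial\D$ at distance at least $\delta$ from $\theta$.
Here $\omega_\delta>\pi/2$, and $\omega_\delta\to\pi/2$ as $\delta\to0$.

On the radii and the circular arcs, (B) only requires $u>0$.
By \eqref{taylor}, this holds on the radii and for $\omega\in[7\pi/12,2\pi/3]$ if $\delta$ is small.
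For $\omega\in[\omega_\delta,7\pi/12]$,
\[\frac\d{\d\omega}u(\theta+\delta e^{\I\omega})=-\chi\delta^3\sin(3\omega)+\O(\delta^4)>0,\]
and $u>0$ at $\omega=\omega_\delta$ by Lemma~\ref{lem:circle}.

Condition (B) is open, because a small change of $W$ cannot enlarge the set of relevant $k$.
It holds on $\partial\D\setminus\{\theta\}$ near $\theta$.
So the points of $\partial\D\setminus\{\theta\}$ where it fails form a compact set $\mathcal K$, which does not depend on $\delta$.
By Lemma~\ref{lem:circle}, $\mathcal K+1\subset\D$ and $\ell>0$ on $\mathcal K$.
For small $\delta$ we have $\mathcal K+1\subset\Delta$, and so (A) holds on $\mathcal K$.
\end{proof}

\section{Proofs of propositions}\label{s:prop}

\begin{proof}[Proof of Proposition~\ref{prop:formula}]
Suppose first that $\eta$ is radial, non-increasing and supported in a small disc.
Then $m$ is an average of the measures $\d W/(2\pi\I)$ on small circles.
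The choice $\vartheta=\Re W+1/2$ shows that $K_\zeta^\eta=K_\zeta$, which is holomorphic in both variables in a punctured disc.
So \eqref{formula} is Theorem~\ref{thm:corwin} in this case.
It remains to prove that $\Det(\id+K_\zeta^\eta)$ does not depend on $\eta$.

\emph{Step 1: Reduction to small $\zeta$.}
Choose $\vartheta$ in a bounded interval to the right of $\supp\eta$ with $\vartheta-\Re W\in\Z+1/2$.
The function $G$ is bounded on $\Re Z\ge\vartheta$.
Hence $\zeta\mapsto K_\zeta^\eta$ is holomorphic on $\mathbb C\setminus[0,\infty)$ in the norm $\|\cdot\|_*$, and so is its determinant.
It is therefore enough to consider small $|\zeta|$.
For these, closing the $Z$ contour to the right gives
\begin{equation}\label{series}
K_\zeta^\eta(W,W')=\sum_{k\ge1}\zeta^k\frac{R(W)R_\eta(W+1)\cdots R_\eta(W+k-1)}{[W+k-W']},
\end{equation}
where $R_\eta=(1-\eta)R\in C^\infty(\Omega)$.
The $k$th term has norm at most $(C|\zeta|)^k$.

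\emph{Step 2: A trace.}
On $C^\infty(\Omega)$, let $Th(Z)=h(Z+1)$, and let functions act by multiplication.
For $h\in C_c^\infty(\Omega)$, let
\[\mathsf Ch(Z)=\frac1\pi\int\frac{h(W)}{[Z-W]}\,\d^2W.\]
The difference $1/[Z-W]-1/(Z-W)$ is holomorphic on $\Omega\times\Omega$, so $\db\mathsf Ch=h=\mathsf C\db h$.
Since $T$ commutes with $\db$, we get the operator identity
\begin{equation}\label{parts}
hT^n-\mathsf C(\db h)T^n=\mathsf ChT^n\db\qquad(h\in C_c^\infty(\Omega)).
\end{equation}

A \emph{word} of length $n\ge1$ is a product of $n$ letters.
Each letter is either $hT$ with $h\in C^\infty(\Omega)$, or a \emph{Cauchy letter} $\mathsf ChT$ with $h\in C_c^\infty(\Omega)$.
The Schwartz kernel $X(Z,Y)$ of a word $X$ is a continuous function off the set $\{Y=Z+n\}$.
Indeed, it vanishes there if $X$ has no Cauchy letter.
Otherwise, after shifting the integration variables, it is an iterate of weakly singular kernels evaluated at $(Z,Y-n)$.
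In particular, it is continuous near the diagonal, on which it has compact support.
So
\[\Tr X=\int_\Omega X(Z,Z)\,\d^2Z\]
depends only on the operator $X$, and it is linear on the span of the words of length $n$.

A word with $r\ge1$ Cauchy letters can be written as $h_0T^{k_0}\mathsf Ch_1T^{k_1}\cdots\mathsf Ch_rT^{k_r}$ with $k_0\ge0$ and $k_1,\dots,k_r\ge1$.
Its trace is
\begin{equation}\label{wordtrace}
\frac1{\pi^r}\int\frac{h_r(W_r)h_0(W_r+k_r)}{[W_r+k_r+k_0-W_1]}\prod_{i=1}^{r-1}\frac{h_i(W_i)}{[W_i+k_i-W_{i+1}]}\,\d^2W_1\cdots\d^2W_r,
\end{equation}
which converges absolutely as in Lemma~\ref{lem:norms}.
This expression is unchanged when the first letter is moved to the end of the word.
Words without Cauchy letters have trace $0$.
Thus $\Tr$ is invariant under cyclic rotations.

\emph{Step 3: Independence of the cutoff.}
Let $S_\eta=R_\eta T+\mathsf C(R\db\eta)T$.
By \eqref{series} and \eqref{wordtrace},
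\[t_r(K_\zeta^\eta)=(-1)^r\sum_{k_1,\dots,k_r\ge1}\zeta^{k_1+\dots+k_r}\Tr\prod_{i=1}^r\mathsf C(R\db\eta)T(R_\eta T)^{k_i-1}.\]
The products with $\sum k_i=n$ are those words in the expansion of $S_\eta^n$ which have $r$ Cauchy letters and begin with one.
By cyclicity, they carry the fraction $r/n$ of the total trace of the words with $r$ Cauchy letters.
Hence for small $|\zeta|$,
\begin{equation}\label{logdet}
\Det(\id+K_\zeta^\eta)=\exp\left(-\sum_{n\ge1}\frac{\zeta^n}n\Tr S_\eta^n\right).
\end{equation}

Since $\db R_\eta=-R\db\eta$, we have $\db S_\eta=R_\eta T\db$.
Let $\eta'$ be another cutoff.
Then $h=(\eta'-\eta)R$ belongs to $C_c^\infty(\Omega)$, and $S_\eta-S_{\eta'}=\mathsf ChT\db$ by \eqref{parts}.
For $i+j=n-1$, it follows that
\[(S_\eta-S_{\eta'})S_{\eta'}^iS_\eta^j=\mathsf ChT(R_{\eta'}T)^i(R_\eta T)^j\db=\mathsf C\wt hT^n\db=\wt hT^n-\mathsf C(\db\wt h)T^n\]
for some $\wt h\in C_c^\infty(\Omega)$.
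The trace of the right-hand side is $-(\pi[n])^{-1}\int\db\wt h\,\d^2W=0$.
Telescoping and cyclicity now give $\Tr S_\eta^n=\Tr S_{\eta'}^n$.
By \eqref{logdet}, the proof is complete.
\end{proof}

In the remaining proofs, $N$ is large, $[\,\cdot\,]$ and $G$ are built from $\mathbf p_N$, and constants do not depend on $N$.
With \eqref{zeta}, we have $(-\zeta)^{Z-W}G(Z)/G(W)=H_N(Z)/H_N(W)$, where
\begin{equation}\label{defH}
H_N(Z)=e^{NF_N(Z)-xs(Z-\theta_N)}\frac{\Gamma_{q_N}(\theta_N+b_N)}{\Gamma_{q_N}(Z+b_N)}.
\end{equation}
The last factor is bounded away from $0$ and $\infty$ on compact subsets of $\Omega$.
We also need the bound
\begin{equation}\label{vertical}
|H_N(\vartheta+\I y)|\le Ce^{2|y|+C_0N(\vartheta-\theta_N)}\qquad(\theta_N\le\vartheta\le\theta_N+1,\ y\in\R).
\end{equation}
To see it, note that $|\Psi_q'(Z)|\le\Psi_q'(\Re Z)$, so that $F_N'$ is uniformly bounded on $\Re Z\ge\theta_N$.
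Together with Proposition~\ref{prop:line} for $\mathbf p_N$, this bounds the exponential in \eqref{defH}.
For the other factor, the product formula, \eqref{modulus} and Stirling's formula give for all $q$ and all $h\ge h_0>0$
\[\left|\frac{\Gamma_q(h)}{\Gamma_q(h+\I y)}\right|\le\prod_{k\ge0}\left(1+\frac{y^2}{(h_0+k)^2}\right)^{1/2}=\left|\frac{\Gamma(h_0)}{\Gamma(h_0+\I y)}\right|\le Ce^{2|y|}.\]

\begin{proof}[Proof of Proposition~\ref{prop:far}]
Every neighbourhood of the compact set $\{W_0\in\partial\Delta:|W_0-\theta|\ge\delta_1/2\}$ eventually contains all $W\in\supp m_N$ with $|W-\theta_N|\ge\delta_1$.
So it suffices to prove $|K_\zeta^{\eta_N}(W,W')|\le Ce^{-c_0N}\mathsf k(W,W')$ for $W$ in some neighbourhood of each such $W_0$.
On $\Sigma\times\Sigma$, the function $\mathsf k$ is bounded below, and $1/|[W+k-W']|\le C\mathsf k(W,W')$ for bounded $k\ge1$.

Suppose that $W_0$ satisfies (A).
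Then $\eta_N(W+1)=1$ for $W$ near $W_0$, and only the $k=1$ term of \eqref{stopped} is non-zero.
It equals $\zeta R(W)/[W+1-W']$, and $|\zeta R(W)|\le Ce^{-N\ell_N(W)-xs}$.
This is exponentially small, since $\ell_N\to\ell$ uniformly near $W_0$ and $\ell(W_0)>0$.

Suppose that $W_0$ satisfies (B).
Fix $\vartheta\in(\theta,\theta+1)$ so close to $\theta$ that $C_0(\vartheta-\theta)<u(W_0)/2$ and that $(\theta,\vartheta]$ contains no point of $\Re W_0+\Z$.
For $W$ near $W_0$, the sum in \eqref{stopped} runs over $1\le k\le\theta-\Re W_0$.
Its terms are bounded by
\[Ce^{N(u_N(W+k)-u_N(W))+Cs}\,\mathsf k(W,W'),\]
and the prefactor of $\mathsf k$ is exponentially small by (B) and the locally uniform convergence $e^{u_N}\to e^u$.
In the integral, $1/[Z-W']$ is bounded and $1/|\sin(\pi(W-Z))|\le Ce^{-\pi|\Im Z|}$.
By \eqref{vertical}, the integral is at most $Ce^{N(C_0(\vartheta-\theta_N)-u_N(W))+Cs}$, which is exponentially small as well.
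\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:near}]
Let $\delta_1<\min\{\delta/2,\theta/2,1/4\}$.
Write $W=\theta_N+w/s$ and $W'=\theta_N+w'/s$ for points of $\supp m_N$, so that $\Re w,\Re w'\le-1$.
If $|W-\theta_N|<\delta_1$, then $\Pi_\infty(W)=1$, and \eqref{stopped} with $\vartheta=\theta_N$ reads
\begin{equation}\label{near}
K_N^{\rm near}(W,W')=\frac1{2\pi\I H_N(W)}\int_{\theta_N+\I\R}\frac{\pi H_N(Z)\,\d Z}{\sin(\pi(W-Z))[Z-W']}.
\end{equation}

\emph{Step 1: Bounds.}
Let $V$ be the union of the half-lines $\arg w=\pm2\pi/3$, oriented upwards.
The point $w$ in \eqref{near} is within distance $3$ of $V$.
By \eqref{taylor}, $NF_N(\theta_N+w/s)=w^3/3+\O(|w|^4/s)$.
For small $\delta_1$, this gives $1/|H_N(W)|\le Ce^{-|w|^3/6}$.
For $Z=\theta_N+\I y$, we have $|H_N(Z)|\le Ce^{2|y|}$ by \eqref{vertical}, and
\[\frac1{|\sin(\pi(W-Z))|}\le Ce^{-\pi|y|}\left(1+\frac1{|W-Z|}\right),\qquad
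\frac1{|[Z-W']|}\le C+\frac C{\dist(Z-W',2\pi\I\Z/\eps_N)}.\]
Both $\Re(Z-W)$ and $\Re(Z-W')$ are at least $1/s$, and $\eps_N$ is bounded.
So the integrals of $|W-Z|^{-2}$ and of $|[Z-W']|^{-2}$ over any unit interval in $y$ are at most $Cs$.
The Cauchy--Schwarz inequality on each unit interval yields
\begin{equation}\label{nearbound}
|K_N^{\rm near}(W,W')|\le Cse^{-|w|^3/6}.
\end{equation}
By \eqref{average}, the total variation of $m_N$ is bounded.
In the disc $|w|<\delta_1s$, the measure $s\,m_N$ coincides with the measure $m_\infty$ obtained by averaging $\d w/(2\pi\I)$ on $V-2+y$ against $\varrho(y)\,\d^2y$.
Together with \eqref{nearbound}, this gives the three bounds of the proposition.

\emph{Step 2: Convergence.}
Fix $w,w'$ and $M\ge2|w|$.
By the same use of the Cauchy--Schwarz inequality, the part $|\Im Z|\ge M/s$ of \eqref{near} is at most $Cs(s^{-1/2}+M^{-1/2})$.
On the remaining part, $H_N(\theta_N+z/s)\to e^{z^3/3-xz}$ uniformly.
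Letting $N\to\infty$ and then $M\to\infty$, we obtain
\[\frac1sK_N^{\rm near}(W,W')\to K_x(w,w')=\frac1{2\pi\I}\int_{\I\R}\frac{e^{z^3/3-xz}}{e^{w^3/3-xw}}\frac{\d z}{(w-z)(z-w')}.\]
The kernel $K_N^{\rm near}$ is bounded, so its determinant is the Fredholm series.
Only points with $|w|<\delta_1s$ contribute to this series.
By \eqref{nearbound}, Hadamard's inequality and dominated convergence, it converges to the Fredholm series of $K_x$ with respect to $m_\infty$.
The kernel $K_x$ is holomorphic for $\Re w,\Re w'<0$, and it is $\O(|e^{-w^3/3+xw}|)$ for $\Re w,\Re w'\le-1$.
Hence each contour $V-2+y$ can be shifted to $V-2$, and the limit is $\det(\id+K_x)$ with respect to $\d w/(2\pi\I)$ on $V-2$.

\emph{Step 3: Identification.}
This step is standard, see e.g.~\cite{V15}.
The function $e^{z^3/3-xz}$ is bounded for $\pi/3\le|\arg z|\le\pi/2$, so the $z$ contour can be moved to the half-lines $\arg z=\pm\pi/3$.
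Then $K_x=-U_1U_2$ with the Hilbert--Schmidt kernels
\[U_1(w,\lambda)=e^{-w^3/3+\lambda w},\qquad U_2(\lambda,w')=\frac1{2\pi\I}\int\frac{e^{z^3/3-\lambda z}}{z-w'}\,\d z,\qquad\lambda\in(x,\infty).\]
The product in the other order,
\[U_2U_1(\lambda,\lambda')=\frac1{(2\pi\I)^2}\iint\frac{e^{z^3/3-\lambda z}}{e^{w^3/3-\lambda'w}}\frac{\d z\,\d w}{z-w},\]
is the Airy kernel.
Therefore $\det(\id+K_x)=\det(\id-U_2U_1)_{L^2(x,\infty)}=F_{\rm GUE}(x)$.
\end{proof}

\end{document}
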